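\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chara}{char}
\def\kk{\Bbbk}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\mm{\mathfrak m}\def\nn{\mathfrak n}\def\pp{\mathfrak p}
\def\qq{\mathfrak q}\def\rr{\mathfrak r}\def\QQ{\mathfrak Q}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cG{\mathcal G}
\def\cI{\mathcal I}\def\cX{\mathcal X}\def\cZ{\mathcal Z}

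\begin{document}

\title{Arbitrary saturations, depth and regularity\\ of powers of sums of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\`a, Jayanthan, Kumar and Nguyen expanded the saturation of $(I+J)^s\subseteq A\otimes_\kk B$ with respect to a product of an ideal of $A$ and an ideal of $B$. We treat general saturating ideals. A binomial expansion holds for every sum of two such products and can fail for three. When $I$ is monomial, one holds for every saturating ideal. We also compute the graded Betti numbers of ordinary and symbolic powers of $I+J$ over any field. The known formulas for their depth and regularity were expected to be independent of the characteristic. We show that both formulas fail in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and $\kk$-algebras $A$, $B$ such that $A$, $B$ and $R=A\otimes_\kk B$ are Noetherian. Ideals of $A$ and $B$ are identified with their extensions to $R$, and $I^{(s)}_K=I^s:K^\infty$ denotes a saturated power. For $I,K\subseteq A$ and $J,L\subseteq B$, H\`a, Jayanthan, Kumar and Nguyen \cite[Theorem 3.7]{HJKN} proved that
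\begin{equation}\label{eq.bin}
(I+J)^{(s)}_{KL}=\sum_{i=0}^s I^{(i)}_KJ^{(s-i)}_L .
\end{equation}
This yields the expansion of symbolic powers from \cite{HNTT}, for both of the usual definitions. It has since been transferred to rational powers in \cite{DHMM}.

Two restrictions remain. The first is that the saturating ideal is a product. This leaves out the usual saturation by the graded maximal ideal of $R$, for which no formula of the shape \eqref{eq.bin} exists \cite[Example 3.10]{HJKN}. Our first theorem removes this restriction and shows how far expansions into products can go.

\medskip
\noindent\textbf{Theorem \ref{thm.main}.} Let $E\subseteq R$ be any ideal and let $s\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item $(I+J)^{(s)}_E=\bigcap_{i=1}^s\big((I^i+J^{s+1-i}):E^\infty\big)$.
\item Suppose that $E=K_1L_1+\dots+K_cL_c$ with $K_t\subseteq A$ and $L_t\subseteq B$. If $c\le2$, or if $I$ is a monomial ideal in a polynomial ring, then
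\begin{equation}\label{eq.multi}
(I+J)^{(s)}_E=\sum_{0\le i_1,\dots,i_c\le s}\Big(\bigcap_{t=1}^cI^{(i_t)}_{K_t}\Big)\Big(\bigcap_{t=1}^cJ^{(s-i_t)}_{L_t}\Big).
\end{equation}
For any $c$ and $I$, the right side is the ideal generated by all products $ab$, with $a\in A$ and $b\in B$, that lie in the left side.
\item If $\kk$ is algebraically closed or $I$ is monomial, then $E$ can be replaced by an ideal of the form in (2), independent of $s$, without changing $(I+J)^{(s)}_E$.
\end{enumerate}
\medskip

The case $c=1$ is \eqref{eq.bin}. The bound $c\le2$ is optimal: for $c=3$ the saturation need not be a sum of products of any kind (Example \ref{ex.three}).

The second restriction concerns the main application of \eqref{eq.bin}. Let $A,B$ be standard graded polynomial rings and let all ideals be homogeneous. Write $I_i=I^{(i)}_K$, $J_j=J^{(j)}_L$ and $Q_s=(I+J)^{(s)}_{KL}$. If $\chara\kk=0$ or the ideals are monomial, then by \cite[Theorem 4.4]{HJKN},
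\begin{align}
\depth R/Q_s&=\min_{1\le i\le s}\{\depth A/I_i+\depth B/J_{s-i}+1,\ \depth A/I_i+\depth B/J_{s+1-i}\},\label{eq.depth}\\
\reg R/Q_s&=\max_{1\le i\le s}\{\reg A/I_i+\reg B/J_{s-i}+1,\ \reg A/I_i+\reg B/J_{s+1-i}\},\label{eq.reg}
\end{align}
where $\depth0=\infty$ and $\reg0=-\infty$. For ordinary powers these formulas are due to Nguyen and Vu \cite{NV}, following bounds in \cite{HTT}. For symbolic powers they are due to H\`a, Nguyen, Trung and Trung, who state in the introduction of \cite{HNTT} that they expect them to hold in every characteristic. The Tor-vanishing property used in the proofs was known to fail in positive characteristic \cite{HNTT,NT}. To our knowledge the formulas themselves remained open. We show that they are false.

\medskip
\noindent\textbf{Theorem \ref{thm.fail}.} Over every field of positive characteristic, \eqref{eq.depth} and \eqref{eq.reg} both fail for $s=2$, in each of the following settings:
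\begin{enumerate}[\quad\rm(1)]
\item ordinary powers, with $J$ a monomial ideal;
\item symbolic powers, with $I$ and $J$ having no embedded primes.
\end{enumerate}
\medskip

Theorem \ref{thm.betti} supplies a replacement: it gives every graded Betti number of $R/Q_s$, in any characteristic. It implies that \eqref{eq.depth} and \eqref{eq.reg} do hold when $\chara\kk$ divides none of the relevant degrees (Corollary \ref{cor.largep}). Our construction also gives, over every field, a homogeneous ideal with $\Ass(A/I^2)\ne\Ass(I/I^2)$. This answers a question of Nguyen and Tran \cite[Question 3.1]{NT} in the negative (Theorem \ref{thm.ass}).

The positive results all come from one exact sequence, proved in Section \ref{sec.sums}. Section \ref{sec.bin} applies it to saturations and Section \ref{sec.betti} to Betti numbers. In Section \ref{sec.square} we build ideals with a prescribed square, starting from a generalization of \cite[Example 3.9]{NT}. Section \ref{sec.fail} contains the counterexamples. They use very many variables, and we have not tried to make them small.

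\section{Binomial sums of filtrations}\label{sec.sums}

This section contains the linear algebra behind Theorems \ref{thm.main} and \ref{thm.betti}. A \emph{filtration} is a chain of ideals $A=I_0\supseteq I_1\supseteq\cdots$. Fix $s\ge1$ and put $\ord a=\max\{i\le s\mid a\in I_i\}$. A $\kk$-basis of $A$ is \emph{adapted} to the filtration if it contains a basis of each of $I_1,\dots,I_s$. Given also a filtration $\{J_j\}$ of $B$, put $Q_s=\sum_{i=0}^sI_iJ_{s-i}$.

\begin{lemma}\label{lem.exact}
There is an exact sequence of $R$-modules
\[
0\to R/Q_s\to\bigoplus_{i=1}^sA/I_i\otimes_\kk B/J_{s+1-i}\xrightarrow{\ \phi\ }\bigoplus_{i=1}^{s-1}A/I_i\otimes_\kk B/J_{s-i}\to0,
\]
where the first map is the diagonal and $\phi(x)_i=\bar x_{i+1}-\bar x_i$. In particular, $Q_s=\bigcap_{i=1}^s(I_i+J_{s+1-i})$.
\end{lemma}

\begin{proof}
Choose adapted bases of $A$ and $B$. As a sequence of vector spaces, the display splits into strands indexed by the basis elements $a\otimes b$. Put $n=s-\ord a-\ord b$. The element $a\otimes b$ survives in $R/Q_s$ when $n>0$. It survives in the $i$-th middle summand when $\ord a<i\le\ord a+n$, and in the $i$-th right summand when $\ord a<i<\ord a+n$. So each strand is zero or is the exact sequence $0\to\kk\to\kk^n\to\kk^{n-1}\to0$.
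\end{proof}

The next lemma extends \cite[Lemma 3.5]{HJKN} and \cite[Lemma 3.6]{DNS}, which treat special pairs of filtrations.

\begin{lemma}\label{lem.meet}
For $1\le t\le c$, let $\{I^t_i\}$ and $\{J^t_j\}$ be filtrations of $A$ and $B$, with binomial sum $Q^t_s$. The products $ab$ lying in $\bigcap_tQ^t_s$ generate the ideal
\[
\Sigma=\sum_{0\le i_1,\dots,i_c\le s}\Big(\bigcap_tI^t_{i_t}\Big)\Big(\bigcap_tJ^t_{s-i_t}\Big).
\]
If some basis of $A$ is adapted to all the $\{I^t_i\}$, then $\bigcap_tQ^t_s=\Sigma$. Such a basis exists when $c\le2$.
\end{lemma}

\begin{proof}
Clearly $\Sigma$ is generated by products and lies in each $Q^t_s$. Conversely, let $ab\in\bigcap_tQ^t_s$, and let $i_t$ be the order of $a$ for the $t$-th filtration. If $i_t<s$, then $ab\in I^t_{i_t+1}+J^t_{s-i_t}$ by Lemma \ref{lem.exact}. Since $a\notin I^t_{i_t+1}$, we get $b\in J^t_{s-i_t}$. This is trivial if $i_t=s$. Hence $ab\in\Sigma$.

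For a common adapted basis we have $Q^t_s=\bigoplus_aa\otimes J^t_{s-\ord_ta}$, where $a$ runs through the basis. So the intersection is spanned by products. Finally, it is a standard fact that any two finite chains of subspaces of a vector space have a common adapted basis.
\end{proof}

We also use two known facts about finitely generated modules $M$ over $A$ and $N$ over $B$. First, the associated primes of $M\otimes_\kk N$ are the minimal primes of the ideals $\pp+\qq$ with $\pp\in\Ass M$ and $\qq\in\Ass N$ \cite[Theorem 2.5]{HNTT}. Second, in the graded case over polynomial rings, depth and regularity are additive on $M\otimes_\kk N$ \cite[Lemma 2.5]{HTT}.

\section{Binomial expansion for arbitrary saturations}\label{sec.bin}

We now prove the extension of \eqref{eq.bin}. Here ``$I$ is monomial'' includes the assumption that $A$ is a polynomial ring. Nothing is assumed about $B$ or $J$.

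\begin{theorem}\label{thm.main}
Let $I\subseteq A$, $J\subseteq B$ and $E\subseteq R$ be ideals, and let $s\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item $(I+J)^{(s)}_E=\bigcap_{i=1}^s\big((I^i+J^{s+1-i}):E^\infty\big)$.
\item Let $E=K_1L_1+\dots+K_cL_c$. The right side of \eqref{eq.multi} is generated by the products $ab$ in $(I+J)^{(s)}_E$. Equality holds in \eqref{eq.multi} if $c\le2$ or $I$ is monomial.
\item If $\kk$ is algebraically closed or $I$ is monomial, there is an ideal $E'=\sum_tK_tL_t$ such that $(I+J)^{(s)}_E=(I+J)^{(s)}_{E'}$ for all $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{lem.exact} to the ordinary powers. Saturation commutes with finite intersections.

(2) By \eqref{eq.bin},
\[
(I+J)^{(s)}_E=\bigcap_t(I+J)^{(s)}_{K_tL_t}=\bigcap_t\sum_{i=0}^sI^{(i)}_{K_t}J^{(s-i)}_{L_t}.
\]
Now apply Lemma \ref{lem.meet}. If $I$ is monomial, each $I^{(i)}_{K_t}$ is an intersection of monomial primary components of $I^i$. So the monomials form a common adapted basis.

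(3) The sets $X=\bigcup_i\Ass(A/I^i)$ and $Y=\bigcup_j\Ass(B/J^j)$ are finite (see \cite[Section 2]{HJKN}). Under either hypothesis, $\pp+\qq$ is prime for $(\pp,\qq)\in X\times Y$. By Lemma \ref{lem.exact}, every associated prime of every $(I+J)^s$ has this form. It therefore suffices to find $E'$ that lies in exactly the same primes $\pp+\qq$ as $E$.

For $\pp\in X$, let $K_\pp$ be the intersection of the members of $X$ not contained in $\pp$. For $\pp'\in X$, we have $K_\pp\not\subseteq\pp'$ if and only if $\pp'\subseteq\pp$. Define $L_\qq$ in the same way, and put
\[
E'=\sum_{E\not\subseteq\pp+\qq}K_\pp L_\qq .
\]
Then $E'\not\subseteq\pp'+\qq'$ if and only if there are $\pp\supseteq\pp'$ and $\qq\supseteq\qq'$ with $E\not\subseteq\pp+\qq$. This is equivalent to $E\not\subseteq\pp'+\qq'$.
\end{proof}

Writing $K+L=KB+AL$ gives the following formula. It covers saturation by the graded maximal ideal.

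\begin{corollary}
For all ideals $I,K\subseteq A$ and $J,L\subseteq B$,
\[
(I+J)^{(s)}_{K+L}=\sum_{0\le i,j\le s}\big(I^{(i)}_K\cap I^j\big)\big(J^{s-i}\cap J^{(s-j)}_L\big).
\]
\end{corollary}

Three products are already too many.

\begin{example}\label{ex.three}
Let $A=\kk[x_1,x_2]$, and let $\ell_1,\ell_2,\ell_3$ be $x_1,x_2,x_1+x_2$. Put $I=(\ell_1\ell_2\ell_3)$ and $K_t=(\ell_1\ell_2\ell_3/\ell_t)$. Define $J$ and $L_t$ in $B=\kk[y_1,y_2]$ by the same formulas. For $E=\sum_tK_tL_t$ we get
\[
(I+J)^{(s)}_E=\bigcap_{t=1}^3\big(\ell_t(x),\ell_t(y)\big)^s\ni(x_1y_2-x_2y_1)^s .
\]
This element has degree $2s$, while the right side of \eqref{eq.multi} is generated in degree $3s$. By Theorem \ref{thm.main}(2), $(I+J)^{(s)}_E$ is not a sum of products of ideals of $A$ and $B$, for any $s\ge1$.
\end{example}

\section{Betti numbers in arbitrary characteristic}\label{sec.betti}

In this section $A$ and $B$ are standard graded polynomial rings, and $\{I_i\}$, $\{J_j\}$ are filtrations of homogeneous ideals. By \eqref{eq.bin}, the results apply to ordinary, saturated and symbolic powers of $I+J$.

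Fix $s$. For each $n$ and $a$, consider the sequence of linear maps
\[
\Tor_n^A(\kk,A/I_s)_a\to\dots\to\Tor_n^A(\kk,A/I_2)_a\to\Tor_n^A(\kk,A/I_1)_a .
\]
By the structure theorem for graded $\kk[t]$-modules, it is a direct sum of sequences that equal $\kk$ at the indices in an interval $[\alpha,\beta]\subseteq[1,s]$, with identity maps, and vanish elsewhere. We call each resulting triple $(n,a,[\alpha,\beta])$ a \emph{bar} of $\{I_i\}$, counted with multiplicity. The bars are determined by the ranks of the composite maps. The calculation below is that of the K\"unneth formula in persistent homology \cite{PSS,GP}.

\begin{theorem}\label{thm.betti}
The space $\Tor^R(\kk,R/Q_s)$ has a basis consisting of the following elements. A pair of bars $(n,a,[\alpha,\beta])$ of $\{I_i\}$ and $(n',a',[\alpha',\beta'])$ of $\{J_j\}$ contributes one element
\begin{enumerate}[\quad\rm(i)]
\item to $\Tor_{n+n'}^R(\kk,R/Q_s)_{a+a'}$ if $\alpha+\alpha'-1\le s<\min\{\alpha+\beta',\alpha'+\beta\}$;
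\item to $\Tor_{n+n'-1}^R(\kk,R/Q_s)_{a+a'}$ if $\max\{\alpha+\beta',\alpha'+\beta\}\le s\le\beta+\beta'$.
\end{enumerate}
Other pairs contribute nothing. In particular, the bars determine $\depth R/Q_s$ and $\reg R/Q_s$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.exact}, $\Tor_n^R(\kk,R/Q_s)$ is an extension of $\ker\Tor_n(\kk,\phi)$ by $\operatorname{coker}\Tor_{n+1}(\kk,\phi)$. The natural isomorphism $\Tor^R(\kk,M\otimes N)\cong\Tor^A(\kk,M)\otimes\Tor^B(\kk,N)$ splits $\Tor(\kk,\phi)$ into one summand for each pair of bars.

In such a summand, the source has a basis vector $e_i$ for each point $(i,s+1-i)$ of the rectangle $[\alpha,\beta]\times[\alpha',\beta']$. The target has a basis vector $e'_i$ for each point $(i,s-i)$ of the rectangle. The map is $e_i\mapsto e'_{i-1}-e'_i$, with absent vectors read as zero. The vectors that are present form a consecutive part of the string $\dots,e'_{i-1},e_i,e'_i,e_{i+1},\dots$. So the map has maximal rank. Its kernel is $\kk$ if both ends are source vectors, its cokernel is $\kk$ if both ends are target vectors, and otherwise it is bijective.

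The string is nonempty exactly when $\alpha+\alpha'-1\le s\le\beta+\beta'$. It then starts with a source vector exactly when $s<\alpha+\beta'$, and it ends with one exactly when $s<\alpha'+\beta$.
\end{proof}

Long bars occur only in degrees divisible by the characteristic. The argument with derivatives is the one used in characteristic zero in \cite{AM,HNTT}.

\begin{corollary}\label{cor.largep}
Let $I_i=I^{(i)}_K$ and $J_j=J^{(j)}_L$, with $I_1$ and $J_1$ nonzero and proper. Suppose that $\chara\kk$ divides none of the shifts in the minimal free resolutions of $I_1,\dots,I_s,J_1,\dots,J_s$. Then \eqref{eq.depth} and \eqref{eq.reg} hold.
\end{corollary}

\begin{proof}
If $fK^t\subseteq I^{i+1}$ and $\partial$ is a partial derivative, then $(\partial f)K^{t+1}\subseteq I^i$. Hence $\partial I_{i+1}\subseteq I_i$. View the Koszul complex as $\Omega^\bullet_A$, with differential the contraction $\iota$ by the Euler vector field. A cycle $z\in I_{i+1}\Omega^n_A$ of degree $a$ satisfies $az=\iota(dz)$, and $dz\in I_i\Omega_A^{n+1}$. So every bar other than $(0,0,[1,s])$ has $\alpha=\beta$, and likewise for $\{J_j\}$.

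Two bars at the single points $i$ and $j$ are of type (i) when $i+j=s+1$ and of type (ii) when $i+j=s$. By the Auslander--Buchsbaum formula, these give the terms of \eqref{eq.depth} and \eqref{eq.reg}. The bar $(0,0,[1,s])$ contributes only when paired with a bar having $\beta'=s$, and then in type (i). Replacing it by a bar $(1,a,[1,1])$ gives a contribution with no smaller projective dimension or regularity.
\end{proof}

\section{Ideals with a prescribed square}\label{sec.square}

The aim of this section is Lemma \ref{lem.square}, which produces ideals whose square is a fixed ideal together with a chosen list of products. For a linear functional $\lambda$ on a ring $P$, put $\Ann\lambda=\{g\mid\lambda(gP)=0\}$.

For $p=2$, the pair $(\rr,w)$ in case (b) of the next proof is that of \cite[Example 3.9]{NT}, up to renaming the variables.

\begin{lemma}\label{lem.socle}
There exist a polynomial ring $S_0$, with $\mm_0$ the ideal of the variables, an $\mm_0$-primary ideal $\qq$, and a subspace $W\subseteq\mm_0$ of arbitrarily large dimension, such that
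\[
W\cap\qq=0\quad\text{and}\quad\mm_0W\subseteq\qq^2 .
\]
If $\chara\kk=p>0$, one can moreover take $\qq$ homogeneous, and $W$ a space of forms of one degree $\delta$ that maps onto $(S_0/\qq)_{\ge\delta}$.
\end{lemma}

\begin{proof}
We use one of two bipartite graphs, with parts $V_0$ and $V_1$:
\begin{enumerate}[\quad\rm(a)]
\item in general, the complete bipartite graph with $|V_0|=4$ and $|V_1|=3$;
\item for the homogeneous statement, the graph on $\mathbb Z/2r$, where $r=2p-1$, with edges $\{i,i+1\}$ and $\{i,i+r\}$; the parts are the even and the odd vertices.
\end{enumerate}
In both graphs the vertices of $V_0$ have degree $3$ and those of $V_1$ have degree at least $3$. Deleting the two ends of any edge leaves a connected graph.

Let $P$ have one variable $y_e$ for each edge, and put $\mu_a=\prod_{e\ni a}y_e$ for each vertex $a$. Let $\lambda$ be $1$ on every $\mu_a$ and $0$ on all other monomials, and put $\rr=\Ann\lambda$. Then $y_ey_{e'}\in\rr$ if $e$ and $e'$ are equal or disjoint. Since two adjacent edges determine their common vertex, we also have $\theta_e=(\mu_a-\mu_b)/y_e\in\rr$ for $e=ab$.

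Fix an edge $e=aa'$ with $a\in V_0$, and compute modulo $\rr^2$. If $e'=bc$ is disjoint from $e$, then $y_e(\mu_b-\mu_c)=(y_ey_{e'})\theta_{e'}\equiv0$. By connectedness, all $y_e\mu_b$ with $b\notin e$ have the same class $\xi$. Now let $b,c$ be the neighbors of $a$ other than $a'$. Then
\[
\theta_{ab}\theta_{ac}=y_e\mu_a-y_e\mu_b-y_e\mu_c+(\mu_b/y_{ab})(\mu_c/y_{ac}).
\]
The last term lies in $\rr^2$, because two of its edges at $b$ can be matched with two of its edges at $c$ to form two disjoint pairs. Hence $y_e\mu_a\equiv2\xi$. Also $y_e(\mu_a-\mu_{a'})=y_e^2\theta_e\equiv0$. Therefore $y_e\sum_{b\in V_i}\mu_b\equiv(|V_i|+1)\xi$ for $i=0,1$. Put
\[
w=4\sum_{b\in V_0}\mu_b-5\sum_{b\in V_1}\mu_b\ \text{ in case (a)},\qquad w=\sum_{b\in V_0}\mu_b\ \text{ in case (b)}.
\]
Then $y_ew\in\rr^2$ for every $e$, and $\lambda(w)=\pm1$.

Next choose a permutation $\sigma$ of the variables such that no $\mu_a$ divides, or is divisible by, any $\sigma\mu_b$. One exists, since a random permutation fails with probability at most $2\cdot4\cdot16/\binom{12}3+9/\binom{12}4<1$ in case (a), and at most $4r^2/\binom{3r}3<1$ in case (b). Let $\lambda',\rr',w'$ be the permuted data. Then $w\in\rr'$ and $w'\in\rr$. Put
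\[
S_0=P^{\otimes3},\qquad\qq=\Ann(\lambda^{\otimes3})\cap\Ann(\lambda'^{\otimes3}),\qquad W=\langle w^{\otimes3},w'^{\otimes3}\rangle .
\]
The two functionals show that $\dim W=2$ and $W\cap\qq=0$. For a variable $y$ of the first factor,
\[
y\,w^{\otimes3}\in(\rr\otimes w\otimes1)(\rr\otimes1\otimes w)\subseteq\qq^2 .
\]
The other factors and $w'$ are handled symmetrically. In case (b) the last assertion holds with $\delta=9$.

Finally, two such triples give a third, $(S_0\otimes S_0',\ \qq+\qq',\ W\otimes W')$. So $\dim W$ can be made arbitrarily large.
\end{proof}

Fix such data. Write $[n]=\{1,\dots,n\}$. Let $d\ge2$, and let $\cZ$ be a family of $d$-subsets of $[2d]$, closed under the complement $Z\mapsto Z^c$, with
\begin{equation}\label{eq.count}
2|\cZ|<\binom{2d-2}{d-1}.
\end{equation}
Put $S=S_0^{\otimes2d}$, and let $\mm_i,\qq_i,W_i$ come from the $i$-th factor. Let $\nn_i$ be the ideal generated by $\qq_i$ and $W_i$, so that $\nn_i^2=\qq_i^2$. Put $\QQ=\sum\qq_i$ and $\nn=\sum\nn_i$. For $\alpha\in\mathbb N^{2d}$ put $\nn^\alpha=\prod\nn_i^{\alpha_i}$. Identifying subsets of $[2d]$ with $0$--$1$ vectors, define
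\[
\fa=\QQ\cap\nn^{d+1}+\sum_{|\alpha|=d,\ \alpha\notin\cZ}\QQ\cap\nn^\alpha .
\]
This ideal is primary to the ideal $\mm_S$ of the variables.

Choose a basis $w_0,w_1,\dots$ of $W$, whose members we call \emph{letters}, and let $w_{i,\epsilon}$ be the copy of $w_\epsilon$ in the $i$-th factor. Extend the letters to a set that maps to a basis of $S_0/\qq$, using forms in the graded case. A \emph{standard product on} $Y\subseteq[2d]$ is a product of one member of this set from each factor $i\in Y$. It is a \emph{word} if all these members are letters. Let $W_Y$ be the span of the words on $Y$. When $Y$ is not mentioned, it is $[2d]$. The standard products form a basis of a complement of $\QQ$ in $S$.

\begin{lemma}\label{lem.square}
Let $T$ be a polynomial ring over $\kk$. Let $g_Z\in W_Z\otimes T$ for $Z\in\cZ$, and let $\fc\subseteq\nn^{d+1}\otimes T$ be an ideal of $S\otimes T$.
\begin{enumerate}[\quad\rm(1)]
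\item The ideal $I=\fa+(g_Z\mid Z\in\cZ)+\fc$ of $S\otimes T$ satisfies
\[
I^2=(\fa^2\otimes T)\oplus\sum_{Z\in\cZ}T\,g_Zg_{Z^c}.
\]
Moreover, $\mm_SW_{[2d]}\subseteq\fa^2$.
\item If $g\in W_Y\otimes T$ and $|Y|\ge d$, then modulo $\fa$ the ideal $(g)$ is spanned over $T$ by the elements $gb$, where $b$ is a standard product on $Y^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that $\nn^\gamma\subseteq\fa^2$ whenever $|\gamma|\ge2d$ and some $\gamma_i\ge2$. We may assume $|\gamma|=2d$. Suppose first that $\gamma-2e_i$ has an entry at least $2$. Then $\gamma=\alpha+\alpha'$, where $|\alpha|=|\alpha'|=d$ and both have an entry at least $2$. So $\nn^\alpha,\nn^{\alpha'}\subseteq\fa$.

Otherwise $\gamma-2e_i$ is a set $Y$ of size $2d-2$. By \eqref{eq.count}, there is a partition $Y=X\sqcup X'$ into $(d-1)$-sets such that neither $X+e_i$ nor $X'+e_i$ lies in $\cZ$. Then $\nn^\gamma=(\qq_i\nn^X)(\qq_i\nn^{X'})\subseteq\fa^2$. This proves the claim.

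The claim shows that $\fa^2$ contains $\nn^{2d+1}$, the products $\fa W_Z$ for $Z\in\cZ$, and the products $W_ZW_{Z'}$ for $Z'\in\cZ\setminus\{Z^c\}$. In particular, $\mm_iW_{[2d]}\subseteq\nn^{2d+1}\subseteq\fa^2$. As $I\subseteq\nn^d\otimes T$, the formula follows. The sum is direct because $W_{[2d]}\cap\QQ=0$.

(2) Both $\mm_iW_Y$ for $i\in Y$ and $\qq_iW_Y$ for $i\notin Y$ lie in $\QQ\cap\nn^{d+1}\subseteq\fa$.
\end{proof}

\section{Failure of the depth and regularity formulas}\label{sec.fail}

We first isolate the property of $I$ that is needed. The same mechanism for depth appears, over a singular ring, in \cite[Example 4.3]{NT}.

\begin{lemma}\label{lem.criterion}
In the setting of Section \ref{sec.betti}, suppose that
\begin{gather}
\depth I_1/I_2>\depth A/I_2,\qquad\reg I_1/I_2\le\reg A/I_1,\label{eq.condI}\\
\depth B/J_2>\depth B/J_1,\qquad\reg B/J_2\le\reg B/J_1.\label{eq.condJ}
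\end{gather}
Then \eqref{eq.depth} and \eqref{eq.reg} both fail for $s=2$.
\end{lemma}

\begin{proof}
The depth lemma gives $\depth A/I_1\ge\depth A/I_2$. From the exact sequence
\[
0\to(I_1/I_2)\otimes B/J_1\to R/Q_2\to A/I_1\otimes B/J_2\to0
\]
we get $\depth R/Q_2>\depth A/I_2+\depth B/J_1$ and $\reg R/Q_2<\reg A/I_1+\reg B/J_1+1$. The right sides are terms of \eqref{eq.depth} and \eqref{eq.reg}.
\end{proof}

Below we use freely that the depth and regularity of a graded module can be computed over any polynomial subring, generated by variables, over which the module is finite.

\begin{proposition}\label{prop.ordinary}
If $\chara\kk=p>0$, there is a homogeneous ideal $I$ in a standard graded polynomial ring $A$ with
\[
\depth A/I^2=0<\depth I/I^2\quad\text{and}\quad\reg I/I^2\le\reg A/I=\reg A/I^2 .
\]
\end{proposition}

\begin{proof}
Put $q=2p$, $m=q+1$ and $T=\kk[u,v]$.

\emph{Step 1: a $T$-module.} Introduce a symbol $[\omega]$ for each $\omega\subseteq[m]$; we write $[\{i\}]$ for the symbol of a singleton. A \emph{face} is a triple $\Delta=(\omega,i,j)$ with $|\omega|\le q-2$ and distinct $i,j\notin\omega$. Put
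\[
\Delta(u,v)=v^2[\omega]-uv[\omega\cup i]-uv[\omega\cup j]+u^2[\omega\cup\{i,j\}].
\]
Call $\omega$ \emph{extreme} if $|\omega|\in\{0,q\}$. Let $F$ be the free $T$-module on the $[\omega]$ with $1\le|\omega|\le q-1$. Let $\bar\Delta\in F$ be $\Delta(u,v)$ with its extreme terms deleted.

Modulo the $\kk$-span of the $\Delta(1,1)$, induction on $|\omega|$ gives
\[
[\omega]\equiv(1-|\omega|)[\emptyset]+\sum_{i\in\omega}[\{i\}]\qquad\text{for }|\omega|\le q.
\]
There are $q+1$ sets of size $q$, and each $i$ lies in $q$ of them. Since $q=0$ in $\kk$, we get $\sum_{|\omega|=q}[\omega]\equiv[\emptyset]$. So some combination $\sum_{\Delta\in\cD}c_\Delta\Delta(1,1)$ involves only extreme sets and has coefficient $1$ at $[\emptyset]$. Choose one with $\cD$ minimal.

Then $(c_\Delta)$ is, up to a scalar, the only relation among the $\bar\Delta(1,1)$ with $\Delta\in\cD$. Otherwise some nonzero relation would have coefficient $0$ at $[\emptyset]$, and subtracting a multiple of it would shrink $\cD$. Now $u^{|\omega|}v^{q-2-|\omega|}\bar\Delta$ is obtained from $\bar\Delta(1,1)$ by multiplying each $[\omega']$ by $u^{|\omega'|}v^{q-|\omega'|}$. Hence the syzygy module of the $\bar\Delta$, $\Delta\in\cD$, has rank one, and
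\begin{equation}\label{eq.syz}
\sum_{\Delta=(\omega,i,j)\in\cD}c_\Delta u^{|\omega|}v^{q-2-|\omega|}\bar\Delta=0.
\end{equation}
This syzygy module is free because $\dim T=2$. So the socle of $M=F/\sum_{\Delta\in\cD}T\bar\Delta$ has dimension at most one.

Put
\[
f=v^{q-3}\sum_{\Delta=(\emptyset,i,j)\in\cD}c_\Delta\big(-v[\{i\}]-v[\{j\}]+u[\{i,j\}]\big).
\]
Then $uf$ is a $T$-combination of the $\bar\Delta$. So is $vf$, as one sees on dividing \eqref{eq.syz} by $u$.

Define $\lambda\colon F\to\kk$ to be $1$ on the monomials $u^{|\omega|-1}v^{q-1-|\omega|}[\omega]$ and $0$ on all others. Reading symbols outside $F$ as zero, we have
\begin{equation}\label{eq.lambda}
\lambda\big(T\cdot(v[\omega]-u[\omega\cup i])\big)=0\quad\text{for }i\notin\omega,\qquad\lambda(f)=-1.
\end{equation}
In particular $\lambda$ factors through $M$. So $f$ spans the socle of $M$, and the minimal resolution of $M$ is
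\[
0\to T(-q)\to T(-2)^{\cD}\to F\to M\to0 .
\]

\emph{Step 2: an ideal realizing $M$.} Use the homogeneous data of Lemma \ref{lem.socle}, with $d$ large, and let $A=S\otimes T$. For $i\in[m]$ and $\epsilon\in\{0,1\}$, put $x_{i,\epsilon}=w_{i,\epsilon}w_{m+i,\epsilon}$. Identify $[\omega]$ with the word
\[
\prod_{i\in\omega}x_{i,1}\prod_{i\in[m]\setminus\omega}x_{i,0}\prod_{i>2m}w_{i,0}.
\]
Extend $\lambda$ to $\Lambda\colon A\to\kk$ by letting it vanish on $\QQ\otimes T$ and on $bT$ for every standard product $b\notin F$. Then $\Ann\Lambda$ contains $\QQ$. By \eqref{eq.lambda}, it also contains the elements $\phi_i=vx_{i,0}-ux_{i,1}$. We now choose some $d$-sets $Z$ and elements $g_Z\in W_Z\otimes T$.
\begin{itemize}
\item For each face $\Delta=(\omega,i,j)\in\cD$, choose $Z$ with $i,m+i\in Z$ and $j,m+j\in Z^c$. Factor $\Delta(u,v)=g_Zg_{Z^c}$, where $g_Z$ is $\phi_i$ times a word and $g_{Z^c}$ is $\phi_j$ times a word.
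\item For each extreme $\omega$, choose $Z$ with $[m]\subseteq Z$ and $m+[m]\subseteq Z^c$. Factor $[\omega]=g_Zg_{Z^c}$ into two words. Each of them determines $\omega$, so both lie in $\Ann\Lambda$.
\end{itemize}
For large $d$, these sets and their complements can be chosen pairwise distinct, and the family $\cZ$ that they form satisfies \eqref{eq.count}. For any ideal $\fc\subseteq\nn^{d+1}A\cap\Ann\Lambda$, the ideal $I=\fa+(g_Z)+\fc$ lies in $\Ann\Lambda$. Hence $f\notin I$. By Lemma \ref{lem.square}(1),
\begin{equation}\label{eq.split}
A/I^2\cong M\oplus(V\otimes T)
\end{equation}
as $T$-modules, for a finite-dimensional subspace $V\subseteq S$.

Let $\mm$ be the graded maximal ideal of $A$. By \eqref{eq.split}, $H^0_\mm(A/I^2)$ has socle $\kk f$, so it embeds in $A/I$. Thus $\depth A/I^2=0<\depth I/I^2$.

\emph{Step 3: regularity.} Bigrade $A$ by $S$-degree and $T$-degree. Take $\fc=(u,v)\nn^{d+1}A\cap\Ann\Lambda$, and put $I'=I+\nn^{d+1}A$. By Lemma \ref{lem.square}(2), $I'$ is the direct sum of three parts:
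\begin{itemize}
\item $\fa\otimes T$;
\item the $Tb$, where $b$ is a standard product with more than $d$ letters;
\item the $Tg_Zb$, where $b$ is a standard product on $Z^c$ with no letter.
\end{itemize}
So $A/I'$ has a free resolution over $T$ whose shifts have $T$-degree at most $1$.

In positive $T$-degrees, $I'/I$ embeds in $A/\Ann\Lambda$. The latter vanishes in $S$-degrees above $2d\delta$ and in $T$-degrees above $q-2$, and it is spanned by $f$ in bidegree $(2d\delta,q-2)$. In particular, $I'/I$ has finite length.

Now apply the flat substitution $u\mapsto u^h$, $v\mapsto v^h$ with $h\gg0$, and keep the names $I$, $I'$, $g_Z$. Depths do not change. Write $O(1)$ for quantities bounded independently of $h$. Put
\[
\tilde f=(uv)^{h-1}f(u^h,v^h),\qquad\rho=\deg\tilde f=2d\delta+qh-2 .
\]
Then $I'/I$ has top degree $\rho$ and is spanned there by $\tilde f$. Also $\reg A/I'\le h+O(1)$, and $\reg A/I^2=\rho$ by \eqref{eq.split}. Hence $\reg A/I=\rho$ and $\reg I'/I^2\le\rho$. Consider the exact sequence
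\[
0\to I/I^2\to I'/I^2\to I'/I\to0 .
\]
The element $\tilde f$ lies in $H^0_\mm(I'/I^2)$, so this module maps onto $(I'/I)_\rho$. It follows that $\reg I/I^2\le\rho$.
\end{proof}

To pass to symbolic powers we intersect two primary ideals, a device also used to control depths of symbolic powers in \cite{NTr}.

\begin{proposition}\label{prop.symbolic}
If $\chara\kk=p>0$, there is a homogeneous ideal $\cI$ without embedded primes, in a standard graded polynomial ring $\cA$, with
\[
\depth\cA/\cI^{(2)}=1<\depth\cI/\cI^{(2)}\quad\text{and}\quad\reg\cI/\cI^{(2)}\le\reg\cA/\cI .
\]
\end{proposition}

\begin{proof}
Keep the notation of the previous proof, with $h\gg0$. Let $\cZ'\subseteq\cZ$ consist of the sets attached to faces, and put $\fa_1=\fa+(g_Z\mid Z\notin\cZ')\subseteq S$. By Lemma \ref{lem.square}(1),
\[
I^2=\fa_1^2A+(g_Zg_{Z^c}\mid Z\in\cZ').
\]
Also $I=\fa_1A+(\cG)$, where $\cG$ consists of the $g_Z$ with $Z\in\cZ'$ and of generators of $\fc$. Before the substitution, $\fc$ is generated in $T$-degrees $1,\dots,q-1$. So we may assume that $|\cG|$ is independent of $h$, and that $h\le\deg g\le(q-1)h+O(1)$ for $g\in\cG$.

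We also need that
\begin{equation}\label{eq.one}
\reg A/(\fa_1A+(g_Z))\le h+O(1)\qquad\text{for }Z\in\cZ'.
\end{equation}
Indeed, by Lemma \ref{lem.square}(2), $\fa_1$ is spanned by $\fa$ and some standard products. The ideal $(g_Z)$ adds relations $v^hb'-u^hb''$ between standard products, and no standard product occurs in two of them. So the quotient is a direct sum of $T$-modules with at most one relation each.

\emph{Step 1: a second primary ideal.} Let $\Xi$ consist of the pairs $(g_Z,Z)$ with $Z\in\cZ'$, and the pairs $(g,Y)$ with $g\in\cG$, $Y\subseteq[2d]$ and $|Y|=d+1$. Repeat the construction of Section \ref{sec.square} in new variables, with the same $d$ and the family $\cZ'$, to obtain $S'$, $\QQ'$ and $\fa'$. Use enough letters to have $w_0$ and distinct further letters indexed by $\Xi\times\{1,2,3\}$. From now on, words and standard products are those of $S'$.

Let $z_Y$ be the word on $Y$ with all letters $w_0$, and put $z=z_{[2d]}$. For $\xi=(g,Y)\in\Xi$, let $z_{\xi,\epsilon}$ be the word on $Y$ with all letters indexed by $(\xi,\epsilon)$. Choose three variables $y_1,y_2,y_3$ of $S$. In $\cA=S'\otimes A$ put
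\[
G_\xi=g\,z_Y+\sum_{\epsilon=1}^3y_\epsilon^{\deg g}z_{\xi,\epsilon}.
\]
Write $G_Z$ and $z_{Z,\epsilon}$ when $\xi=(g_Z,Z)$. Let $\cX$ be the set of words, other than $z$, in which $w_0$ occurs more than $d$ times. Define
\[
\fb=\fa'\cA+(G_\xi\mid\xi\in\Xi)+(\cX).
\]

We claim that, for $s=1,2$, the $A$-module $\cA/\fb^s$ is torsion-free, of projective dimension at most $2$, and of regularity at most $(q-1)h+O(1)$.

Let $F_0$ be the free $A$-module on the standard products. By Lemma \ref{lem.square}(2), $\cA/\fb$ is the direct sum of $(\QQ'/\fa')\otimes A$ and the cokernel of a map $F_1\to F_0$. Here the basis of $F_1$ maps to the words in $\cX$ and to the elements $G_\xi b$, where $\xi=(g,Y)$ and $b$ is a standard product on $Y^c$. Each product $G_ZG_{Z^c}$ can be expanded in two ways, which gives one relation for each pair $\{Z,Z^c\}$. We obtain a complex
\begin{equation}\label{eq.complex}
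0\to F_2\to F_1\to F_0,
\end{equation}
with all shifts at most $(q-1)h+O(1)$.

Fix $\epsilon$ and invert $y_\epsilon$. Weight each standard product by the number of words $z_{\xi,\epsilon}$ occurring in it. Then $G_\xi b$ has a unique term of highest weight, namely a unit times $z_{\xi,\epsilon}b$. Two of the sets $Y$ are disjoint only if they are some $Z$ and $Z^c$. So these leading products are distinct, except that $G_Zz_{Z^c,\epsilon}$ and $G_{Z^c}z_{Z,\epsilon}$ share one. None of them lies in $\cX$. The relation for $\{Z,Z^c\}$ has a unit coefficient at $G_{Z^c}z_{Z,\epsilon}$ and eliminates that generator. By triangularity, the remaining generators are part of a basis of $F_0$. Thus, after inverting any $y_\epsilon$, the complex \eqref{eq.complex} is exact with free cokernel.

No prime of height at most $2$ contains $y_1,y_2,y_3$. By the acyclicity lemma \cite[Section 1.4]{BH}, a free complex of length $2$ is exact if it is exact at all primes of depth less than $2$. So \eqref{eq.complex} is exact. Its cokernel has projective dimension at most $2$, so its associated primes have height at most $2$. Being free at such primes, it is torsion-free.

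By Lemma \ref{lem.square}(1), $\fb^2=\fa'^2\cA\oplus\sum A\,G_ZG_{Z^c}$. The products $G_ZG_{Z^c}$, one for each pair, have the distinct leading words $z_{Z,\epsilon}z_{Z^c,\epsilon}$. So the same argument applies, with a complex of length one. This proves the claim.

It follows that $\fb$ and $\fb^2$ are primary to $\mm_{S'}\cA$, and that $\depth\cA/\fb^s\ge2$. The ideals $\fa_1^s\cA$ are primary to $\mm_S\cA$. Hence $\cI=\fa_1\cA\cap\fb$ has no embedded primes, and $\cI^{(2)}=\fa_1^2\cA\cap\fb^2$.

\emph{Step 2: the sums of the two components.} Put $C_s=\cA/(\fa_1^s\cA+\fb^s)$ and $N=\ker(C_2\to C_1)$. There are exact sequences
\begin{gather}
0\to\cA/\cI^{(s)}\to\cA/\fa_1^s\cA\oplus\cA/\fb^s\to C_s\to0\qquad(s=1,2),\label{eq.MV}\\
0\to\cI/\cI^{(2)}\to\fa_1\cA/\fa_1^2\cA\oplus\fb/\fb^2\to N\to0.\label{eq.MV2}
\end{gather}
Their middle terms have depth at least $2$ and regularity at most $(q-1)h+O(1)$.

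Since $h\gg0$, we have $G_\xi\equiv gz_Y$ modulo $\fa_1^2\cA$. Take a homogeneous basis of $S'$ made of the standard products and a basis of $\QQ'$ adapted to $\fa'^2\subseteq\fa'$. Then
\[
\fa_1^2\cA+\fb^2=\bigoplus_bI''_b\,b,\qquad\fa_1\cA+\fb=\bigoplus_bI_b\,b
\]
for ideals $I''_b$ and $I_b$ of $A$. Here $I''_z=I^2$, while $I''_b=A$ for $b\in\fa'^2$, and $I''_b=\fa_1^2A$ otherwise. Each $I_b$ is one of $A$, $\fa_1A$, $\fa_1A+(g_Z)$ and $I$. The last value is taken by the standard products outside $\cX$ in which $w_0$ occurs more than $d$ times. One of these is $z$. The others are not words, so they have degree less than $\deg z$, by the last assertion of Lemma \ref{lem.socle}. As an $A$-module,
\[
N\cong(I/I^2)z\ \oplus\bigoplus_{b\ne z,\ b\notin\fa'^2}(I_b/\fa_1^2A)\,b .
\]
Every nonzero summand has positive depth. By Proposition \ref{prop.ordinary}, \eqref{eq.one}, and the bound $\reg I/\fa_1^2A\le\rho+1$, we get $\reg N\le\rho+\deg z$. So \eqref{eq.MV2} gives
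\[
\depth\cI/\cI^{(2)}\ge2,\qquad\reg\cI/\cI^{(2)}\le\rho+\deg z+1.
\]
On the other hand, $\tilde fz$ is a nonzero element of the zeroth local cohomology of both $C_1$ and $C_2$. By \eqref{eq.MV}, $\depth\cA/\cI^{(2)}=1$ and $\reg\cA/\cI\ge\rho+\deg z+1$.
\end{proof}

It remains to choose $J$.

\begin{theorem}\label{thm.fail}
Let $\chara\kk>0$. There are nonzero proper homogeneous ideals $I$ and $J$, with $J$ monomial, for which \eqref{eq.depth} and \eqref{eq.reg} both fail for $(I+J)^2$. There are also such ideals without embedded primes, with $J$ no longer monomial, for which both fail for $(I+J)^{(2)}$, under either definition of symbolic powers.
\end{theorem}

\begin{proof}
Propositions \ref{prop.ordinary} and \ref{prop.symbolic} provide \eqref{eq.condI}. By Lemma \ref{lem.criterion} and the expansion of symbolic powers \cite[Theorem 4.1]{HJKN}, we only need ideals satisfying \eqref{eq.condJ}.

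For ordinary powers, take
\[
J=(a^4,a^3b,ab^3,b^4,a^2b^2c^4)\subseteq B=\kk[a,b,c].
\]
Then $(a,b)^4/J$ has finite length and top degree $7$, and $J^2=(a,b)^8$. So $B/J$ and $B/J^2$ have depths $0$ and $1$, and both have regularity $7$.

For symbolic powers, take the following variant of \cite[Example 2.4]{HJKN}:
\[
J=(a^5,a^4b,ab^4,b^5,a^3b^3,\ a^3b^2c^5+a^2b^3e^5)\subseteq B=\kk[a,b,c,e].
\]
Over $\kk[c,e]$, the module $B/J$ is the direct sum of a free module generated in degrees at most $4$ and a copy of the ideal $(c^5,e^5)$. So $J$ is primary, and $B/J$ has depth $1$ and regularity $9$. The ideal $J^2$ contains all monomials of degree $10$ in $a,b$ except possibly $a^7b^3$ and $a^3b^7$. It also contains $a^7b^3e^5$ and $a^3b^7c^5$. Hence $J^{(2)}=(a,b)^{10}$, and $B/J^{(2)}$ has depth $2$ and regularity $9$.
\end{proof}

Steps 1 and 2 of Proposition \ref{prop.ordinary} need positive characteristic only to keep the ideal homogeneous. Dropping homogeneity settles \cite[Question 3.1]{NT}, including in characteristic zero.

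\begin{theorem}\label{thm.ass}
Over every field there is a homogeneous ideal $I$ in a standard graded polynomial ring $A$ with $\Ass(A/I^2)\ne\Ass(I/I^2)$.
\end{theorem}

\begin{proof}
Put $T=\kk[u]$, $v=1$ and $m=2$. Let $F$ be free on $[\{1\}],[\{2\}],[\{1,2\}]$. Let $\emptyset$ be the only extreme set, and let $\cD$ consist of the single face $\Delta=(\emptyset,1,2)$. Then $\bar\Delta=uf$, where $f=-[\{1\}]-[\{2\}]+u[\{1,2\}]$. Let $\lambda$ be $1$ on the monomials $u^{|\omega|-1}[\omega]$ of $F$ and $0$ on the others. Then \eqref{eq.lambda} holds.

Carry out Step 2 of Proposition \ref{prop.ordinary}, up to \eqref{eq.split}, with the ungraded data of Lemma \ref{lem.socle} and with $\fc=0$. We get an ideal $I_0\subseteq S[u]$ with $f\notin I_0$ and $\mm_Sf\subseteq I_0^2$, such that $S[u]/I_0^2$ is the direct sum of $F/Tuf$ and a free $T$-module. Since $F/Tf$ is free, the $u$-torsion of $S[u]/I_0^2$ is $\kk f$. Hence $\pp=\mm_S+(u)$ is associated to $S[u]/I_0^2$, while $u$ is a nonzerodivisor on $I_0/I_0^2$.

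Let $I\subseteq A=S[u,t]$ be the homogenization of $I_0$. After inverting $t$ and rescaling the other variables by $t$, the ideal $I$ becomes the extension of $I_0$. So $\pp A\in\Ass(A/I^2)\setminus\Ass(I/I^2)$.
\end{proof}

\end{document}
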